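# Onset of Island Nucleation in a Frank–van der Merwe Monolayer Growing Between Steps

Claude

*Autonomous unpublished manuscript*

## Abstract

A lattice model of metal deposition on a terrace of width $W$ and length $L$ is analysed over the growth of a complete monolayer. The steps advance, atoms may desorb, and clusters of up to $i$ atoms diffuse with arbitrary shape-dependent rates. For wide terraces with compact step fronts, the probability of reaching coverage $\Theta$ without forming an island is proved to approach

$$\exp\left[-LW\left(\frac{\pi vW^4}{D_1\ln W}\right)^{i}I(\Theta)\right].$$

Here $v$ is the deposition rate, $D_1$ is the adatom diffusion coefficient, and $I$ is obtained from $i$ linear ordinary differential equations. The law has no adjustable parameter and holds on both square and triangular lattices. It fixes the boundary between step growth and island growth, including its constant, and is illustrated for Ag on Au(100) and Au(111).

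## 1. Introduction

A metal monolayer on a foreign substrate can grow from the existing steps or from islands nucleated on the terraces. Giménez et al. [1] studied this competition for Ag on Au, using embedded-atom barriers and kinetic Monte Carlo simulation. They concluded that intermediate deposition rates produce islands on Au(100) but not on Au(111). Their explanation rests on the distance an adatom diffuses between two depositions on the same terrace. Comparing this distance with $W$ suggests a crossover at $v\sim D_1/W^4$ when $L\sim W$. They named electrodesorption as the next effect to include.

Several parts of the problem have been treated elsewhere.

1. For mobile clusters of up to $i$ atoms, scaling arguments and rate equations give the island density exponent $i/(2i+1)$ [2,3]. Equating the island spacing with $W$ suggests $v\sim D_1W^{-4-2/i}$. This exponent is therefore not new.
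2. Nucleation on a confined terrace was studied in [4–7], where the probability of having no nucleus is written as the exponential of an integrated rate. For $i=1$, Politi and Castellano [7] reduced the rate on a fixed terrace to a two-adatom meeting probability, which is of order $1/\ln W$ for absorbing steps.
3. Georgiou and Wade [8] proved limit theorems for binary nucleation on an interval. They list two dimensions and larger nuclei among the open extensions.
4. Hammond and Rezakhanlou [9] derived Smoluchowski equations for planar Brownian particles, with coefficient $2\pi(D_a+D_b)$ in the fast-reaction limit. In their regime a typical particle collides. Near the onset of nucleation almost none does, and one needs the probability of a rare sequence of $i$ mergers.

The aim of this work is to determine the probability of island-free growth in two dimensions, for every $i$, with moving steps and desorption. To our knowledge this law and its constants have not been established before. The proof uses regeneration cycles, as in [8], and the first-passage argument of Dvoretzky and Erdős [10].

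## 2. Some known facts about the system Au(hkl)/Ag⁺

The following facts are taken from [1]. Tunneling microscopy shows Ag islands on Au(100), whereas on Au(111) the condensed layer grows from the steps. The calculated adatom diffusion coefficients are $3.3\times10^3$ Å² s⁻¹ on (100) and $1.2\times10^{10}$ Å² s⁻¹ on (111).

On a simulated (100) terrace of 1600 sites, rows were completed one at a time at $v=10^{-4}$ s⁻¹. At $10^{-3}$ s⁻¹ islands appeared, the first of them from a mobile dimer that captured further atoms. On (111), mobile dimers appeared at $10^4$ s⁻¹ and islands at $10^5$ s⁻¹ per site. These observations motivate a model with compact steps and mobile small clusters.

## 3. Model and method

### 3.1 Lattice model

The surface is a square or triangular lattice whose cells have unit area. The terrace lies between two ascending steps a distance $W$ apart and is periodic along them with period $L$. It has $M=LW+O(L)$ cells and is initially empty.

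Fix $i\ge1$ and a contact distance $R$ at least as long as any hop. A *cluster* is a maximal group of atoms linked by distances at most $R$. An *island* is a cluster of more than $i$ atoms. Thus $i$ is the largest mobile size, rather than a thermodynamic critical size. Until the first island forms, the rules are as follows.

1. **Deposition.** Atoms land on each free cell at rate $v$.
2. **Diffusion.** The state of a cluster of $k\le i$ atoms consists of a cell, called its position, and one of finitely many shapes $\sigma$. On (111) the shape includes the fcc/hcp labels. The state follows an irreducible, translation-invariant Markov chain with bounded jumps, zero drift and isotropic diffusion coefficient $D_k>0$. The rates are otherwise arbitrary and may come from a many-body potential. Clusters move independently and do not break up.
3. **Aggregation.** Two clusters merge when they *touch*, that is, come within distance $R$. Simultaneous mergers are performed pairwise in a fixed order.
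4. **Desorption.** A cluster loses an atom at rate $\kappa_k(\sigma)D_k/W^2$, with $\kappa_k(\sigma)\ge0$ fixed. Any remainder follows the same rules.
5. **Incorporation.** A cluster that touches a step or its deposit joins that deposit permanently, each atom filling one cell. The deposits may rearrange by any rule that does not anticipate the future.

If the deposits contain $N_1$ and $N_2$ atoms, the coverage is $\Theta=(N_1+N_2)/M$. Compact step fronts are expressed by the following condition.

**(S)** There is a length $\lambda=o(W)$ such that deposit $j$ always fills all cells within $N_j/L-\lambda$ of its step, and none beyond $N_j/L+\lambda$.

Row-by-row growth satisfies (S) with bounded $\lambda$.

We let $W\to\infty$ with $L/W$ bounded away from $0$ and $\infty$. The positive constants $c,C$ do not depend on $W$ or $v$. Put

$$d_k=\frac{D_k}{D_1},\qquad \rho=\frac{vW^2}{D_1},\qquad \delta=\frac{vW^4}{D_1},\qquad \varepsilon=\frac{\pi\delta}{\ln W}.\tag{1}$$

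In the proofs the time unit is chosen so that $D_1=1$.

### 3.2 Motion of a free cluster

Let $\omega_k$ be the stationary distribution of shapes, and let $\kappa_k=\sum_\sigma\omega_k(\sigma)\kappa_k(\sigma)$. A *free* cluster is one that follows rule 2 only.

We use two standard results for random walks with internal states [11,12]. The rescaled position converges to Brownian motion with generator $d_k\Delta$. Also, uniformly in $z$,

$$t\,p_t(0,\sigma;z,\sigma')-\frac{\omega_k(\sigma')}{4\pi d_k}e^{-|z|^2/4d_kt}\longrightarrow0\qquad(t\to\infty).\tag{2}$$

The position plus a bounded function of the shape is a martingale with bounded jumps and rates. The exponential martingale inequality gives the first bound below. The second follows from the first and (2) by splitting the path at $t/2$:

$$\Pr\Big(\max_{s\le t}|X_s-X_0|>r\Big)\le Ce^{-cr/\sqrt{1+t}},\qquad p_t(0,\sigma;z,\sigma')\le \frac{C\,e^{-c|z|/\sqrt{1+t}}}{1+t}.\tag{3}$$

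Summing periodic images shows that (3) also holds on the periodic surface for $t=O(W^2)$. The relative motion of two free clusters is a chain of the same kind, with coefficient $d_a+d_b$.

### 3.3 Calculation of the nucleation function

For $0<w\le1$, define functions on $[0,w]$ recursively by

$$g_1=1,\qquad d_k(-u_k''+\kappa_ku_k)=g_k,\qquad u_k(0)=u_k(w)=0\qquad(k\le i),$$

$$g_k=\sum_{a=1}^{k-1}(d_a+d_{k-a})\,u_au_{k-a}\qquad(2\le k\le i+1).\tag{4}$$

The first equation is the Burton–Cabrera–Frank equation [13]. Set

$$J(w)=\int_0^wg_{i+1}\,dx,\qquad A(w)=w-\kappa_1\int_0^wu_1\,dx=\frac{2\tanh(w\sqrt{\kappa_1}/2)}{\sqrt{\kappa_1}},$$

$$I(\Theta)=\int_{1-\Theta}^1\frac{J(w)}{A(w)}\,dw,\tag{5}$$

with $A(w)=w$ when $\kappa_1=0$. The ratio $J/A$ is positive, continuous and bounded.

### 3.4 Virtual clusters

The following auxiliary process makes mean values factorize. Fix a strip $\mathcal S$ of width $wW+o(W)$. Atoms arrive at rate $v$ on each of its cells, at all times $t\in\mathbb R$. Each atom is a *virtual cluster* of size 1.

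A virtual cluster moves freely, with its own independent randomness, and dies when it leaves $\mathcal S$ or loses an atom. By the invariance principle and the Markov property,

$$\Pr(\text{lifetime}>t)\le Ce^{-ct/W^2}.\tag{6}$$

When two living virtual clusters made of disjoint sets of atoms touch for the first time, they create their union as a new virtual cluster. **The two original clusters continue unchanged.** Contact at the instant of creation counts, and an overlapping union is given any fixed shape. Clusters of size $i+1$ are only counted, and larger ones are ignored.

Each virtual cluster is thus a binary tree whose leaves are atoms. The trees containing a given cluster as a node are its *descendants*.

Let $\mu_k(\xi)$ be the creation rate and $n_k(\xi)$ the mean number of $k$-clusters in state $\xi$. Let $K_{ab}(\xi,\xi')$ be the rate of first contacts of ordered pairs in state $(\xi,\xi')$. Then $\mu_k$ is obtained from $\frac12\sum_{a+b=k}K_{ab}$ by a bounded displacement.

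We use the multivariate Mecke formula [14]: the mean of a sum over distinct points of a Poisson process is the corresponding integral against the product intensity. A virtual cluster depends only on its own atoms, so clusters with disjoint atoms may be treated as independent when computing means. In particular, such pairs have

$$\text{density } n_a(\xi)n_b(\xi'),\qquad \text{creation rate } \mu_a(\xi)n_b(\xi')+n_a(\xi)\mu_b(\xi').\tag{7}$$

## 4. Results and discussion

Let $P(\Theta)$ be the probability that the coverage reaches $\Theta$ before any island forms.

**Theorem.** *Suppose that $\varepsilon(\ln W)^{i+2}\to0$.*

*(a) Under (S), for every $0<\Theta\le1$,*

$$P(\Theta)-\exp[-LW\varepsilon^iI(\Theta)]\longrightarrow0.\tag{8}$$

*(b) For any step dynamics, with or without (S), $1-P(1)\le CLW\varepsilon^i$.*

The transition occurs at $\varepsilon$ of order $W^{-2/i}$, well inside the stated range. We first calculate the nucleation rate in a fixed strip and then let the steps move.

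### 4.1 Static calculations: a terrace of fixed width

#### 4.1.1 Contacts between clusters

Let $m>0$ be the sum of $\omega_a(\sigma)\omega_b(\sigma')$ over the finitely many relative states in which two clusters touch. Let $r$ be one plus their initial distance, and write $\ln_+=\max(\ln,0)$.

**Lemma 1.**

*(a) Two free clusters that start in contact spend a mean time $(m+o(1))\ln t/[4\pi(d_a+d_b)]$ in contact up to time $t$, when $t\to\infty$ and $t\le2W^2$.*

*(b) Two free clusters touch within time $W^2$ with probability at most*

$$C\,[1+\ln_+(W/r)]\,e^{-cr/W}/\ln W.$$

*The sum of these probabilities over all relative starting states is at most $CW^2/\ln W$.*

*(c) Two virtual clusters ever touch while alive with probability at most $C[1+\ln_+(W/r)]/\ln W$.*

*Proof.* For (a), integrate (2). By (3), the periodic images contribute $O(1)$.

For (b), the bound (3) shows that the mean contact time up to $2W^2$ is at most $C[1+\ln_+(W/r)]e^{-cr/W}$. By (a) and the strong Markov property, it is at least $c\ln W$ times the probability in question. Summation gives the second statement.

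For (c), consider the window $[jW^2,(j+1)W^2]$ with $j\ge1$. Both clusters are alive at time $(j-1)W^2$ with probability at most $Ce^{-cj}$. Free motion for a further time $W^2$ gives each relative state probability at most $C/W^2$. By (b), the window contributes at most $Ce^{-cj}/\ln W$. Sum over $j$ and use (b) for the first window. ∎

**Lemma 2.** *Uniformly in the states,*

$$\mu_k\le Cv\varepsilon^{k-1},\qquad n_k\le C\rho\varepsilon^{k-1},\qquad K_{ab}\le Cv\varepsilon^{a+b-1}.\tag{9}$$

*A given living $a$-cluster, in any state, has on average at most $C\varepsilon^{k-a}e^{-ct/W^2}$ descendants of size $k>a$ created after a further time of at least $t\ge0$.*

*Proof.* We use induction on size, starting from $\mu_1\le v$.

The transition kernel of a living cluster, summed over starting states, is at most $Ce^{-ct/W^2}$. For $t\le W^2$ this follows from translation invariance. For larger $t$, apply (6) up to time $t-W^2$, apply (3) to the last interval, and sum over the $O(W^2)$ starting states. Integration over $t$ gives $n_k\le CW^2\max\mu_k$.

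A first contact in a window of length $W^2$ comes from a pair that is present at the start of the window or created during it. By (7), these pairs have intensity at most $C\rho^2\varepsilon^{a+b-2}$ per pair state. Translation invariance and Lemma 1(b) bound the number of first contacts at a given cell by

$$C\rho^2\varepsilon^{a+b-2}W^2/\ln W.$$

Divide by $W^2$ and use $\pi\rho^2/\ln W=v\varepsilon$. This bounds $K_{ab}$, and hence $\mu_{a+b}$.

Now follow a given cluster. It is alive at the start of its $j$th window with probability at most $Ce^{-cj}$. Partners of size $b$ that are present then, or created during the window, have intensity at most $C\rho\varepsilon^{b-1}$ per state. It therefore meets on average at most

$$Ce^{-cj}\rho\varepsilon^{b-1}W^2/\ln W\le C'e^{-cj}\varepsilon^b$$

of them in that window. Iterate along the chain of at most $i$ mergers leading to a descendant. If the chain takes time at least $t$, one of its links takes at least $t/i$. ∎

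#### 4.1.2 The nucleation rate

Rescale lengths by $W$, giving each cell area $W^{-2}$, and measure $x$ from the left edge of $\mathcal S$. By passing to subsequences we may assume that $L/W$ converges.

**Lemma 3.** *The function $\mu_k/(v\varepsilon^{k-1})$, summed over shapes, converges weakly to $g_k(x)$. In particular, clusters of size $i+1$ are created at total rate*

$$LWv\varepsilon^i\,[J(w)+o(1)].\tag{10}$$

*Proof.* The claim is clear for $k=1$. The induction has three steps.

*Step 1: from sources to densities.* For a continuous function $\varphi$,

$$\sum_\xi n_k(\xi)\varphi(\xi)=\sum_\xi\mu_k(\xi)\,E_\xi\int_0^{\rm lifetime}\varphi(X_t)\,dt.$$

Use the invariance principle, the ergodic theorem for the shape-dependent loss rate, and (6). They show that $W^{-2}$ times the expectation converges uniformly to $G\varphi$, where $G$ is the Dirichlet Green operator of $d_k(-\Delta+\kappa_k)$. This operator is symmetric. Hence $n_k/(\rho\varepsilon^{k-1})$, summed over shapes, converges weakly to $Gg_k=u_k$.

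*Step 2: pointwise convergence.* Let $z$ be at distance at least $\eta W$ from the edges, and fix a small $s>0$. Clusters younger than $sW^2$ contribute at most $Cs\rho\varepsilon^{k-1}$ to $n_k(z,\sigma)$. The remaining contribution is $n_k$ propagated for time $sW^2$.

Replace this propagation by free motion. The paths so added either lose an atom or have diameter at least $\eta W$. By translation invariance, (3) and (9), they contribute at most $C(s+e^{-c\eta/\sqrt s})\rho\varepsilon^{k-1}$.

By (2) and Step 1, the freely propagated density divided by $\rho\varepsilon^{k-1}$ tends to $\omega_k(\sigma)$ times a Gaussian average of $u_k$. Letting $s\to0$ gives

$$\frac{n_k(z,\sigma)}{\rho\varepsilon^{k-1}}\longrightarrow\omega_k(\sigma)u_k(x),\tag{11}$$

uniformly away from the edges.

*Step 3: from densities to contacts.* Let $\varphi$ be continuous and vanish near the edges. Evaluate it at the position of the first cluster of a pair. Every pair now in contact has had exactly one first contact, so

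$$\sum_{\rm contact}\varphi\,n_an_b=\sum_{\xi,\xi'}K_{ab}(\xi,\xi')\,E_{\xi,\xi'}\int_0^\infty\varphi\,\mathbf 1\{\text{both alive and in contact}\}\,dt.\tag{12}$$

Put $t_0=W^2/\ln^2W$. By (3) and (6), times after $t_0$ contribute $O(\ln\ln W)$ to the expectation.

Before $t_0$, with probability $1-o(1)$, neither cluster loses an atom or moves farther than $W/\sqrt{\ln W}$. The free contact time up to $t_0$ has second moment $O(\ln^2W)$, by the Markov property and (3). By the Cauchy–Schwarz inequality, the exceptional event therefore contributes $o(\ln W)$. Lemma 1(a) now shows that the expectation in (12) equals

$$\frac{m\ln W}{2\pi(d_a+d_b)}\,[\varphi(\xi)+o(1)]$$

uniformly in the starting state.

By (11), the left side of (12) is $m\rho^2\varepsilon^{a+b-2}W^2[\int\varphi u_au_b+o(1)]$. The factor $m$ cancels. Using (9) for the error term, we find that $K_{ab}/(v\varepsilon^{a+b-1})$, summed over relative states, converges weakly to $2(d_a+d_b)u_au_b$. The bound (9) also excludes any concentration at the edges. Half the sum over $a+b=k$ is $g_k$. ∎

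#### 4.1.3 Removal of spurious trees

A node of a tree is *current* from its own creation until that of its parent, endpoints included. Call the tree *proper* if two current nodes with disjoint atoms touch only when they are siblings. A proper tree describes the evolution of its atoms when clusters merge at every contact. A given set of atoms therefore has at most one proper tree.

**Lemma 4.** *Improper trees of size $i+1$ are created at total rate $O(LWv\varepsilon^i\ln\ln W/\ln W)$.*

*Proof.* Suppose that non-sibling nodes $\alpha,\beta$ with disjoint atoms touch while current. The smallest node containing both has children $\alpha^*\supseteq\alpha$ and $\beta^*\supseteq\beta$, of sizes $a$ and $b$. At least one inclusion is strict. Hence $\alpha$ and $\beta$ touch no later than the creation of the pair $(\alpha^*,\beta^*)$. Call such a pair *marked*.

By (9), first contacts between $\alpha$ and $\beta$ have total rate at most $CLWv\varepsilon^{|\alpha|+|\beta|-1}$. After that contact, the two clusters grow into $\alpha^*$ and $\beta^*$ using separate atoms and separate randomness. By Lemma 2, this contributes a factor of at most $C\varepsilon^{a-|\alpha|}\varepsilon^{b-|\beta|}$. Marked pairs are thus created at total rate at most $CLWv\varepsilon^{a+b-1}$.

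A marked pair created at distance at least $W/\ln W$ subsequently touches with probability at most $C\ln\ln W/\ln W$, by Lemma 1(c).

By (7) and (9), all pairs at smaller distance are created at total rate at most

$$CLW\,(W/\ln W)^2\,v\rho\,\varepsilon^{a+b-2}\le C'LWv\varepsilon^{a+b-1}/\ln W.$$

Marked pairs therefore merge at total rate $O(LWv\varepsilon^{a+b-1}\ln\ln W/\ln W)$. Each merger leads on average to at most $C\varepsilon^{i+1-a-b}$ trees of size $i+1$. Sum over the finitely many choices of sizes. ∎

### 4.2 Dynamic calculations: advancing steps

#### 4.2.1 One deposition cycle

A *cycle* begins when an atom lands on a terrace with no mobile cluster. It ends when no mobile cluster remains, when an island forms, or when an $(i+2)$th atom lands. In the last case the cycle is *aborted*.

After an island or an abort, we remove all unincorporated atoms and continue. This modified process agrees with the original one up to the first island or abort.

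Condition on the history just before a cycle. Let $w$ be one minus the coverage, $q$ the probability that the cycle ends in an island, and $\Delta N\le i+1$ the number of atoms it incorporates.

**Lemma 5.** *The probability of an abort is at most $C\delta^{i+1}$. Moreover, $q\le C\varepsilon^i$ and $E\,\Delta N\ge c$. Under (S), uniformly for $w\ge\eta>0$,*

$$q=\varepsilon^i\left[\frac{J(w)}{w}+o(1)\right],\qquad E\,\Delta N=\frac{A(w)}w+o(1).\tag{13}$$

*Proof.* A cycle involves a bounded number of clusters, each of mean lifetime at most $CW^2$. After any landing, another occurs before the cycle ends with conditional probability at most $CvLW^3=O(\delta)$. Iterating gives the bound on aborts.

With probability $1-O(\delta)$ the cycle contains just one atom. This atom reaches a deposit or step before desorbing with probability at least $c$, so $E\,\Delta N\ge c$.

Under (S), the region available to the atom lies between an inner and an outer strip, both of width $wW+o(W)$. Its starting cell is uniform among the free cells. By the invariance principle, its desorption probability tends to $\kappa_1\int u_1/w$. This proves the second formula in (13).

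For $q$, generate the later landings from a Poisson process of attempts on the whole terrace. Let each real cluster use the randomness of the virtual cluster with the same tree. An island requires all $i+1$ atoms of the cycle, so none of them is lost or incorporated. The island is therefore a virtual descendant of the first atom, in any strip containing the available region. Lemma 2 gives $q\le C\varepsilon^i$.

Let $T(z)$ be the mean number of virtual trees of size $i+1$ whose earliest atom is a given atom at $z$. By stationarity, $v\sum_zT(z)$ is the rate (10). There are $(w+o(1))LW$ free cells. Applying (10) to the outer strip gives the upper bound in (13).

For the lower bound, use the inner strip and put $t_*=W^2\ln^2W$. Discard the following trees.

1. Improper trees. By Lemma 4, these are a fraction $o(1)$ of the mean number.
2. Trees completed after time $t_*$. By Lemma 2, their mean number is $o(\varepsilon^i)$.
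3. Trees accompanied by any additional deposition attempt before $t_*$. By the Mecke formula, these are a fraction $O(vLWt_*)=O(\delta\ln^2W)=o(1)$.

At most one tree remains in each realization, because its atoms are determined and it is proper. Its mean number is thus its probability of occurring.

The real system follows this tree unless one of the $i$ attempts falls on a cell occupied by a mobile atom. That event has probability at most $C(vLWt_*)^i/(LW)=o(\varepsilon^i)$, which proves the lower bound.

The estimates are uniform because Lemmas 3 and 4 hold along every sequence of strips whose rescaled widths converge to a positive limit, and $J$ is continuous. ∎

#### 4.2.2 Proof of the theorem

Since $E\,\Delta N\ge c$, optional stopping shows that incorporating $n\ge1$ further atoms takes on average at most $Cn$ cycles. Also,

$$\delta^{i+1}=O\big(\varepsilon^{i+1}\ln^{i+1}W\big)=o(\varepsilon^i).$$

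The probability of any island or abort during the monolayer is therefore at most $CM\varepsilon^i$. This proves (b).

For (a), pass to a subsequence along which $LW\varepsilon^i\to\Lambda\in[0,\infty]$. The case $\Lambda=0$ follows from (b).

*Case $0<\Lambda<\infty$.* The probability of any abort is $O(M\delta^{i+1})=o(1)$, so we may use the modified process. First take $\Theta<1$, and put $h=J/A$. For cycle $j$, equation (13) gives

$$q_j=\varepsilon^i\,[h(w_j)\,E(\Delta N_j\mid\text{past})+o(1)].$$

Sum over the cycles needed to reach coverage $\Theta$. Replacing $E(\Delta N_j\mid\text{past})$ by $\Delta N_j$ changes the sum by a martingale of variance $O(M\varepsilon^{2i})=o(1)$. Since $\Delta N_j=M(w_j-w_{j+1})$, the resulting expression is a Riemann sum. Hence

$$\sum_jq_j\longrightarrow\Lambda I(\Theta)\quad\text{in probability}.\tag{14}$$

The sequence

$$Z_n=\mathbf 1\{\text{no island in the first }n\text{ cycles}\}\prod_{j\le n}(1-q_j)^{-1}$$

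is a martingale with mean 1. Stop it when the coverage reaches $\Theta$ or when $\sum q_j$ exceeds $\Lambda I(\Theta)+1$. Because $q_j\le C\varepsilon^i\to0$, the stopped martingale is uniformly bounded.

By (14), its final value differs from $e^{\Lambda I(\Theta)}\mathbf 1\{\text{no island before }\Theta\}$ by a quantity tending to zero in probability. Taking expectations gives $P(\Theta)\to e^{-\Lambda I(\Theta)}$.

For $\Theta=1$, the cycles after coverage $1-\eta$ have mean number at most $C\eta M$. They produce an island with probability at most $C\eta\Lambda+o(1)$. Let $\eta\to0$.

*Case $\Lambda=\infty$.* Fix $s>0$ and consider the first $n=\lceil s\varepsilon^{-i}\rceil=o(M)$ cycles. The coverage stays $o(1)$, so $q_j\ge c\varepsilon^i$. An abort has probability at most $Cn\delta^{i+1}=o(1)$. Thus $\limsup P(\Theta)\le e^{-cs}$. Letting $s\to\infty$ completes the proof. ∎

### 4.3 Explicit thresholds

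For a complete monolayer, the theorem reads

$$P(1)=e^{-(v/v_c)^i}+o(1),\qquad v_c=\frac{D_1\ln W}{\pi W^4}\,[LW\,I(1)]^{-1/i}.\tag{15}$$

The estimate $v\sim D_1/W^4$ is therefore too large by a factor of order $W^{2/i}/\ln W$. It compares two time scales for one deposition, whereas a monolayer offers about $LW$ opportunities to nucleate.

The contact distance and the lattice symmetry do not appear in (15). The hopping barriers enter only through the $D_k$ and the averaged loss rates.

#### 4.3.1 Growth without desorption

Scaling in (4) gives $J(w)=w^{4i+1}J(1)$, and so

$$I(\Theta)=\frac{J(1)}{4i+1}\,\big[1-(1-\Theta)^{4i+1}\big].$$

For $w=1$ and $y=x(1-x)$, we have $u_1=y/2$ and $u_2=(y+y^2+2y^3)/(120d_2)$. Integration by parts gives $\int u_1u_3=\int(y+y^2)g_3/(24d_3)$. With $\int_0^1y^n\,dx=n!^2/(2n+1)!$, we obtain

$$I(1)=\begin{cases}\dfrac1{300},&i=1,\\[2mm]\dfrac{11\,(1+1/d_2)}{272160},&i=2,\\[2mm]\dfrac{1042\,(1+1/d_2)(1+1/d_3)+1033/d_2}{1686484800},&i=3.\end{cases}\tag{16}$$

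In particular, immobile dimers give $v_c=300D_1\ln W/(\pi LW^5)$.

#### 4.3.2 Effect of desorption

For $i=1$ and $s=w\sqrt{\kappa_1}/2$, solving (4) gives $J=2\kappa_1^{-5/2}(3s-3\tanh s-s\tanh^2s)$. Hence

$$I(1)=\frac{2}{\kappa_1^{5/2}}\int_0^{\sqrt{\kappa_1}/2}(3s\coth s-3-s\tanh s)\,ds.\tag{17}$$

This tends to $1/300$ as $\kappa_1\to0$ and behaves as $\frac12\kappa_1^{-3/2}$ for large $\kappa_1$. Strong desorption thus extends step growth to higher deposition rates.

#### 4.3.3 Ag on Au(100) and Au(111)

Table 1 evaluates (15) with the diffusion coefficients of Section 2. These values are only illustrative, since the theorem gives no error bound at $W=40$ and [1] does not report cluster diffusion coefficients.

**Table 1.** Threshold $v_c$ in s⁻¹ per cell, for $L=W=40$, $d_k=1$ and no desorption. The cell areas are 8.32 Å² on (100) and 7.20 Å² on (111).

| $i$ | Au(100) | Au(111) |
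|---|---|---|
| 1 | $3.4\times10^{-5}$ | $1.4\times10^2$ |
| 2 | $5.1\times10^{-4}$ | $2.1\times10^3$ |
| 3 | $1.1\times10^{-3}$ | $4.5\times10^3$ |

On Au(100), the mobile dimers seen in [1] suggest $i=2$. The leading term of (15) then gives $P(1)\approx0.96$ at $v=10^{-4}$ s⁻¹ and $P(1)\approx0.02$ at $10^{-3}$ s⁻¹, in agreement with the reported runs. The threshold stays between these two rates for every $d_2\ge0.1$.

On Au(111), the simulated onset is an order of magnitude or more above the tabulated values. Dimer break-up, which is excluded here, is a possible reason. For all three values of $i$, the experimental rates of $0.1$–$1$ s⁻¹ quoted in [1] lie far above the (100) threshold and far below the (111) threshold.

## 5. Conclusions

The distinction between step growth and island growth found in [1] has been sharpened to a limit law for the coverage at which the first island forms. The law covers both faces, every fixed mobile size $i$, and shape-dependent diffusion and desorption. It proves the threshold exponent suggested by scaling theory and determines the logarithmic factor and the constant. The order of the lower bound on the threshold holds for arbitrary step roughness.

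The model assumes that clusters move independently until contact and then bind irreversibly. The sharp constant also requires compact step fronts. Cluster break-up and corrections for narrow terraces remain open.

## References

1. M. C. Giménez, M. G. Del Pópolo, E. P. M. Leiva, S. G. García, D. R. Salinas, C. E. Mayer and W. J. Lorenz, *Theoretical Considerations of Electrochemical Phase Formation in a Frank-van der Merwe System*, arXiv preprint (2001).
2. J. Villain, A. Pimpinelli, L. Tang and D. Wolf, J. Phys. I France **2**, 2107 (1992).
3. I. Furman and O. Biham, arXiv:cond-mat/9611093.
4. J. Tersoff, A. W. Denier van der Gon and R. M. Tromp, Phys. Rev. Lett. **72**, 266 (1994).
5. J. Krug, P. Politi and T. Michely, arXiv:cond-mat/9912410.
6. S. Heinrichs, J. Rottler and P. Maass, arXiv:cond-mat/0004031.
7. P. Politi and C. Castellano, arXiv:cond-mat/0207404 and cond-mat/0209609.
8. N. Georgiou and A. R. Wade, *Deposition, diffusion, and nucleation on an interval*, arXiv:2010.00671.
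9. A. Hammond and F. Rezakhanlou, *The kinetic limit of a system of coagulating planar Brownian particles*, arXiv:math/0507522.
10. A. Dvoretzky and P. Erdős, Proc. Second Berkeley Symp. Math. Statist. Probab., 353 (1951).
11. A. Krámli and D. Szász, Z. Wahrsch. Verw. Gebiete **63**, 85 (1983).
12. S. Ishiwata, H. Kawabi and M. Kotani, *Long time asymptotics of non-symmetric random walks on crystal lattices*, arXiv:1510.05102.
13. W. K. Burton, N. Cabrera and F. C. Frank, Phil. Trans. R. Soc. A **243**, 299 (1951).
14. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), Chapter 4.
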